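\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{obs}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\Ram}{\mathfrak{E}_{n+1}^{\{2,3\}}}
\newcommand{\Full}{\mathfrak{E}_{n+1}^{\{1,2,3\}}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}

\title{Spectra of Ramsey algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A strong representation of the Ramsey algebra $\Ram$ is an edge $n$-colouring of a complete graph in which no triangle is monochromatic and every other triangle occurs on every edge where it can. For all large $n$ we construct such colourings on every number of vertices from $n^2+n^{2-\delta}$ up to the Ramsey number $R(3,\dots,3)$ for $n-O(\log n)$ colours, where $\delta>0$ is absolute. Hence the smallest representation has $(1+o(1))n^2$ points and the largest has $R_n^{1-o(1)}$ points, where $R_n$ is the $n$-colour Ramsey number of the triangle. The smallest representation of $\Full$ also has $(1+o(1))n^2$ points.
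\end{abstract}

\maketitle

\section{Introduction}

Suppose that the edges of a complete graph are coloured with $n$ colours and no triangle is monochromatic. One may ask that every other kind of triangle occur somewhere, or, much more stringently, that it occur on every edge where it could. Al Juaid, Jackson, Koussas and Kowalski~\cite{AJKK} met the first requirement for every $n$, as part of their classification of the qualitatively representable chromatic algebras. The second requirement is strong representability of the Ramsey algebra $\Ram$, which they identify as the main question left open. Here we show that it can be met for all large $n$, and on almost the whole range of orders that counting and Ramsey's theorem allow.

To be precise, let $C$ be a set of $n\geq2$ colours, and let $\lambda$ assign a colour $\lambda(uv)\in C$ to each edge of the complete graph on a set $V$ with $|V|\geq2$. A \emph{demand} is a quadruple $(u,v,a,b)$ with $u,v\in V$ distinct and $a,b\in C$. A \emph{witness} for it is a vertex $w\notin\{u,v\}$ with
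\[
\lambda(uw)=a\quad\text{and}\quad\lambda(vw)=b.
\]
We call $\lambda$ \emph{triangle-free} if it has no monochromatic triangle. It is a \emph{Ramsey colouring} if, in addition, every demand has a witness except when $a=b=\lambda(uv)$. Let $R_n$ be the least number of vertices on which there is no triangle-free $n$-colouring. A Ramsey colouring has fewer than $R_n$ vertices. It has more than $n^2$, since the demands on a single edge need $n^2-1$ different witnesses.

\begin{theorem}\label{thm:main}
Let $\delta=10^{-9}$. There is a constant $c_0$ such that, for all sufficiently large $n$, a Ramsey $n$-colouring exists on $N$ vertices for every integer $N$ with
\[
n^2+n^{2-\delta}\leq N\leq R_{n-\lceil c_0\ln n\rceil}.
\]
\end{theorem}

The lower end of this range is asymptotically best possible. For the upper end, recall the classical bounds $R_n>2^n$ and $R_n\leq nR_{n-1}\leq 3\cdot n!$ (see~\cite{GG55}). They give
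\[
R_{n-\lceil c_0\ln n\rceil}\geq R_n\,n^{-\lceil c_0\ln n\rceil}=R_n^{1-o(1)}.
\]

Section~\ref{sec:frames} gives a general method for completing a partial colouring so that prescribed demands acquire witnesses. In Section~\ref{sec:small} we apply it to a colouring defined over finite fields, which yields the lower part of the range. In Section~\ref{sec:large} we use it to embed an arbitrary triangle-free colouring in a Ramsey colouring with logarithmically many more colours, which yields the rest.

\section{Chromatic algebras and their spectra}

We follow the notation of~\cite{AJKK,Mad06}. For $S\subseteq\{1,2,3\}$, the atoms of the chromatic algebra $\mathfrak{E}_{n+1}^S$ are the identity $1'$ and the $n$ colours, all self-converse. Colours $a,b,c$ satisfy $c\leq a\mathbin{;}b$ exactly when $|\{a,b,c\}|\in S$. A \emph{strong square representation} on $V$ is an embedding into the algebra of all binary relations on $V$. The \emph{spectrum} of the algebra is the set of cardinalities of such $V$; see~\cite{AM94}. The following translation is that of~\cite[Lemma~3.2]{AJKK}, and it is all the algebra we need.

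\begin{lemma}\label{lem:translate}
Let $n,N\geq2$. Then $N$ is in the spectrum of $\Ram$ if and only if there is a Ramsey $n$-colouring on $N$ vertices. It is in the spectrum of $\Full$ if and only if there is an $n$-colouring on $N$ vertices in which every demand has a witness.
\end{lemma}

A routine double count shows that the second term in $n^2+n^{2-\delta}$ cannot be made sublinear.

\begin{lemma}\label{lem:lower}
A Ramsey $n$-colouring has at least $n^2+n-1$ vertices.
\end{lemma}

\begin{proof}
Write the number of vertices as $n^2+1+r$, where $r\geq0$. Count the quadruples $(u,v,w,w')$ of distinct vertices with $\lambda(uw)=\lambda(uw')$ and $\lambda(vw)=\lambda(vw')$. Given $(w,w')$, at least $n-1$ vertices see $w$ and $w'$ in the same colour, so there are at least $(n-1)(n-2)$ choices of $(u,v)$. Given $(u,v)$, the other vertices fall into $n^2-1$ nonempty classes according to the demand they witness, so there are at most $(r+1)r$ choices of $(w,w')$. Hence $r\geq n-2$.
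\end{proof}

We will twice use the familiar colouring of binary words by first difference.

\begin{obs}\label{obs:words}
Colour each pair of distinct binary words of a given length by the first position at which they differ. This colouring is triangle-free, and two words with the same letter at $\mu$ do not get colour $\mu$. If $u,v$ get colour $\mu'\neq\mu$, and $u',v'$ agree with $u,v$ respectively at both $\mu$ and $\mu'$, then $u',v'$ do not get colour $\mu$.
\end{obs}

From now on $n$ is large, and implied constants are absolute. We use Chernoff's inequality in the following form: a sum of independent indicator variables with mean $\mu$ is less than $\mu/2$ with probability at most $\exp(-\mu/8)$.

\section{Frames}\label{sec:frames}

The awkward demands are those with $a=b$. In a Ramsey colouring, $\lambda(uv)$ is the one and only colour in which there is no path of length two from $u$ to $v$. So recolouring an edge to supply one witness creates the need for another, in the old colour of that edge. To escape this circle we let each vertex colour some of its edges by a short program, which is able to inspect the programs of other vertices.

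Monochromatic triangles will be excluded with the help of the following digraph. Its existence is due to Charbit~\cite{Cha05}. A short proof of a more general statement, from a theorem of Haight, is given in~\cite[Section~4]{AHLNVW}.

\begin{lemma}\label{lem:digraph}
There is a nonempty finite digraph $\Delta$ with no directed cycle of length $1$, $2$ or $3$, in which any two vertices, equal or not, have a common in-neighbour.
\end{lemma}

Fix such a $\Delta$. The elements of $\Gamma=V(\Delta)\times\{0,1\}$ are called \emph{states}. The first coordinate of a state is its \emph{level} and the second is its \emph{side}. Two states are \emph{opposite} if they have the same level and different sides.

\begin{defn}
A \emph{frame} on $V$ consists of the following data.
\begin{itemize}
\item A partition of $V$ into \emph{parts}, a division of $C$ into \emph{inner} and \emph{outer} colours, and for each colour $a$ a map $\phi_a\colon V\to\Gamma$ that is constant on parts.
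\item A division of the edges into \emph{fixed} and \emph{free} ones. A fixed edge has a colour. A free edge joins two different parts, and has a direction and a number $e\in\{1,2\}$; we write it as $w\to_e u$.
\item A map $\pi$ from $V$ to a nonempty set $X$ of \emph{anchors}, a family $\mathcal R$ of binary relations on $X$ closed under converse, and a family $\mathcal S$ of subsets of $V$, each contained in a part.
\end{itemize}
A \emph{cell at} $x\in X$ is a set $\{v\in S:(x,\pi(v))\in\rho\}$ with $S\in\mathcal S$ and $\rho\in\mathcal R$. A \emph{profile} is a quadruple $(a,b,\gamma,\gamma')\in C^2\times\Gamma^2$ such that $\gamma=\gamma'$ if $a=b$. A vertex $w$, or its part, \emph{has} this profile if $\phi_a(w)=\gamma$ and $\phi_b(w)=\gamma'$.

The frame is a \emph{$(K,W)$-frame} if $|\mathcal R|,|\mathcal S|\leq K$ and the following hold.
\begin{enumerate}
\item[(F1)] The fixed edges form no monochromatic triangle. If a fixed edge has an outer colour $a$, its ends have opposite states for $a$. If it has an inner colour $a$, it lies within a part that is on side $1$ for $a$.
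\item[(F2)] Any two distinct parts have opposite states for at least eight outer colours.
\item[(F3)] For each demand $(u,v,a,b)$ there are cells $A\ni u$ and $B\ni v$ at a common anchor $x$, such that $A$ spans no fixed edge of colour $a$ and $B$ spans none of colour $b$. If $a=b$, they can be chosen so that moreover:
\begin{enumerate}
\item[(i)] if $uv$ is fixed and not of colour $a$, then the same is true of every edge with one end in $A$ and the other in $B$;
\item[(ii)] if $u\to_e v$, then $u'\to_e v'$ for all $u'\in A$ and $v'\in B$, and either $\pi(B)=\{x\}$, or $a$ is inner and $u$ is on side $1$ for $a$.
\end{enumerate}
\item[(F4)] For all distinct $u,v$, each anchor and each profile, there are at least $W$ vertices $w$ with that anchor and profile such that $w\to_1u$ and $w\to_2v$.
\end{enumerate}
\end{defn}

For the rest of this section fix a $(K,W)$-frame on $N$ vertices, with $K$ an integer and $K\geq\max\{72,\log_2n\}$. For each pair of distinct parts fix eight outer colours $z_1,\dots,z_8$ as in (F2). Write the colours as binary strings of length $\lceil\log_2n\rceil$.

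A \emph{program} is a quadruple $(a_1,T_1,a_2,T_2)$, where $a_1,a_2$ are colours and $T_1,T_2$ are \emph{tests}, that is, sequences of eight \emph{questions}. A question is put by a vertex $w$ to a vertex $v$ carrying a program. It is one of the following, or the negation of one.
\begin{enumerate}
\item[(Q1)] Is $v\in S$? Here $S\in\mathcal S$.
\item[(Q2)] Is $(\pi(w),\pi(v))\in\rho$? Here $\rho\in\mathcal R$.
\item[(Q3)] In the program of $v$, is the $l$-th digit of $a_e$ equal to $1$? Here $e\leq2$ and $l\leq\lceil\log_2n\rceil$.
\item[(Q4)] In the program of $v$, is the $h$-th coordinate of the name of the $j$-th question of $T_e$ equal to $l$? Here $e,h\leq2$, $j\leq8$ and $l\leq K$.
\end{enumerate}
The definition is not circular. Regarded as formal expressions, the questions number at most $2(K+K+2K+32K)\leq K^2$. We give them distinct \emph{names} in $\{1,\dots,K\}^2$, and only then interpret them. There are at most $K^{32}$ programs with a given pair $(a_1,a_2)$. Shorter nonempty lists of questions are made into tests by repetition.

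Fix an \emph{idle} program, each of whose tests contains a question together with its negation. A \emph{programmed vertex} $\hat v$ \emph{over} $v$ is the vertex $v$ together with a program, such that either the program is idle or $v$ is on side $0$ for both of its colours. An answer depends on the asking vertex only through its anchor. We write $T[x]$ for the set of all programmed vertices that answer yes to every question of $T$ when asked from the anchor $x$.

We now colour every edge $\hat w\hat u$ between programmed vertices over distinct $w$ and $u$. If $wu$ is fixed, we use its colour. If $w\to_eu$, then $\hat w$ puts the questions of its test $T_e$ to $\hat u$. If all answers are yes, the edge is \emph{accepted} and gets the colour $a_e$ of $\hat w$. Otherwise it is \emph{rejected} and gets the colour $z_j$ belonging to the two parts, where $j$ is the position of the first no.

A program $(a_1,T_1,a_2,T_2)$ is \emph{safe at} $w$ if, with $x=\pi(w)$, the following hold.
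\begin{enumerate}
\item[(S1)] For $e=1,2$, the state $\phi_{a_e}(w)$ is on side $0$, and $\Delta$ has an arc from its level to the level of $\phi_{a_e}(u)$ for every $\hat u\in T_e[x]$.
\item[(S2)] For $e=1,2$, the set $T_e[x]$ spans no edge of colour $a_e$. If $a_1=a_2$, then $T_1[x]\cup T_2[x]$ spans no edge of that colour.
\end{enumerate}
These conditions refer to all programmed vertices. Thus safety does not depend on which programs are eventually given to the other vertices.

\begin{lemma}\label{lem:safe}
If every vertex is given a program that is idle or safe at it, then the resulting colouring of $V$ is triangle-free.
\end{lemma}

\begin{proof}
Suppose there is a triangle of colour $a$. All states below are states for $a$. Call an edge \emph{plain} if it is fixed or rejected. If $a$ is outer, the plain edges of colour $a$ join opposite states. If $a$ is inner, they are all fixed. So by (F1), in either case they form no triangle, and each has its ends on one level and at least one end on side $1$.

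The triangle therefore has an accepted edge. By (S1), each accepted edge has its tail on side $0$ and follows an arc of $\Delta$. By (S2), no two accepted edges of the triangle have the same tail. If two had the same head, the third edge would consequently be plain, yet it would have both ends on side $0$. So the accepted edges all point the same way around the triangle. Since plain edges preserve levels, we obtain a closed directed walk of length $1$, $2$ or $3$ in $\Delta$, contradicting Lemma~\ref{lem:digraph}.
\end{proof}

\begin{lemma}\label{lem:tests}
Let $\hat u,\hat v$ be programmed vertices over distinct $u,v$, and let $a,b$ be colours, not both equal to the colour of $\hat u\hat v$. Then there are tests $T,T'$ and at least $W$ vertices $w$ such that $(a,T,b,T')$ is safe at $w$ and
\[
w\to_1u,\qquad w\to_2v,\qquad \hat u\in T[\pi(w)],\qquad \hat v\in T'[\pi(w)].
\]
\end{lemma}

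\begin{proof}
It suffices to find an anchor $x$ and tests $T,T'$ such that $\hat u\in T[x]$ and $\hat v\in T'[x]$, each of these two sets lies over a single part, and $(a,T,b,T')$ satisfies (S2) at $x$. Indeed, take states $\gamma,\gamma'$ on side $0$ whose levels are in-neighbours of the levels of $\phi_a(u)$ and $\phi_b(v)$ respectively. By Lemma~\ref{lem:digraph} we can take $\gamma=\gamma'$. The vertices given by (F4) for $x$ and $(a,b,\gamma,\gamma')$ then satisfy (S1) as well.

The reduced task is symmetric in $u$ and $v$, so if $uv$ is free we may assume that $u\to_ev$. Take $x,A,B$ from (F3). Initially let $T$ consist of the two questions that define $A$, and $T'$ of the two that define $B$. Edges within a cell are fixed, so this is enough if $a\neq b$. If $a=b$ and $uv$ is fixed, it is enough by (F3)(i).

Now let $a=b$ and $u\to_ev$. We must prevent edges from $T[x]$ to $T'[x]$ from getting colour $a$. By (F3)(ii) they are all free, directed away from $T[x]$, and numbered $e$. If $a$ is inner and $u$ is on side $1$ for $a$, then no programmed vertex over the part of $u$ accepts an edge in colour $a$. Rejected edges have outer colours, so we are done in this case. We may therefore assume that $\pi(B)=\{x\}$.

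Let $\hat u$ carry the program $(a_1,T_1,a_2,T_2)$, with $T_e=(q_1,\dots,q_8)$. To \emph{freeze} $q_j$, do the following.
\begin{itemize}
\item Add to $T$ two questions (Q4) saying that the $j$-th question of the $e$-th test is $q_j$.
\item If $q_j$ is the question (Q2) for a relation $\rho$, or its negation, add to $T$ the question (Q2) for the converse of $\rho$, or its negation, whichever $\hat u$ satisfies when asked from $x$.
\item If $q_j$ is of another kind, add to $T'$ either $q_j$ or its negation, whichever $\hat v$ satisfies.
\end{itemize}
We still have $\hat u\in T[x]$ and $\hat v\in T'[x]$. On every edge from $T[x]$ to $T'[x]$ the $j$-th question is now $q_j$, and its answer is the same as on $\hat u\hat v$. For (Q2) this uses the fact that the head of the edge has anchor $x$. For the other kinds, the answer does not depend on who asks.

An edge can get colour $a$ by acceptance or by rejection, and we exclude these in turn. If $\hat u\hat v$ is rejected, freeze a question whose answer is no. If it is accepted, then $a_e\neq a$, and we add to $T$ a question (Q3), or its negation, recording a digit in which $a_e$ differs from $a$. Now no edge from $T[x]$ to $T'[x]$ is accepted in colour $a$.

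Next suppose that $a=z_j$ for the two parts concerned; there is at most one such $j$. As $\hat u\hat v$ does not have colour $a$, either the answer to $q_j$ is yes or the answer to an earlier question is no. Freeze that question. Now no edge from $T[x]$ to $T'[x]$ has its first no in position $j$. Each of $T,T'$ has at most $2+3+3=8$ questions, as required.
\end{proof}

\begin{theorem}\label{thm:completion}
Consider a $(K,W)$-frame on $N$ vertices, with $K\geq\max\{72,\log_2n\}$ an integer. Let $P\subseteq C^2$ be nonempty, and suppose that
\[
W>2|P|K^{32}\ln(Nn).
\]
Then the free edges can be coloured so that the whole colouring $\lambda$ is triangle-free, and every demand $(u,v,a,b)$ with $(a,b)\in P$ has a witness unless $a=b=\lambda(uv)$.
\end{theorem}

\begin{proof}
Let each vertex independently draw a uniformly random program with $(a_1,a_2)\in P$. It keeps that program if it is safe there, and otherwise takes the idle program. By Lemma~\ref{lem:safe} the colouring is triangle-free.

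Fix a demand with $(a,b)\in P$, and condition on the draws of $u$ and $v$. These determine $\hat u$, $\hat v$ and $\lambda(uv)$. Unless $a=b=\lambda(uv)$, Lemma~\ref{lem:tests} gives a program and at least $W$ other vertices, any one of which becomes a witness if it draws that program. The probability that none does is at most $\exp(-W/(|P|K^{32}))<(Nn)^{-2}$. There are fewer than $(Nn)^2$ demands, so some outcome works for all of them.
\end{proof}

\section{Algebras $\Ram$: small representations}\label{sec:small}

The standard source of Ramsey colourings is Comer's construction~\cite{Com83}, which colours an edge by the multiplicative coset containing the difference of its ends in a finite field. A suitable field has to be found separately for each $n$. Searches by Kowalski~\cite{Kow15}, Alm and Manske~\cite{AM15} and Alm~\cite{Alm17} settled every $n\leq2000$ other than $8$ and $13$. Gretton, Kowalski, Pennifold and Christopher~\cite{GKPC} recently obtained those two cases by fusing cosets.

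With only $(1+o(1))n^2$ vertices, almost every demand must have exactly one witness. Our construction is accordingly closer to Lyndon's colourings of affine planes~\cite{Lyn61}: a demand becomes a system of linear equations with as many unknowns as equations. The system can fail in three ways, and we set aside a small proportion of the edges to repair the failures. The repair in Case~3 of Lemma~\ref{lem:outer} turns a coincidence between two vertices to advantage. It was suggested by the chaining argument of Gargano, K\"orner and Vaccaro~\cite{GKV93} (see also~\cite{AA20}), although we use none of their results.

Throughout this section $n^2+n^{2-\delta}\leq N\leq n^{300}$. We build a frame on $N$ vertices with a single anchor and $\mathcal R=\{X\times X\}$, so that the cells are just the members of $\mathcal S$.

\subsection*{Parameters and colours}
Put $m=500$ and $D=300001$. Let $t$ be the least power of $2$ with $t^D\geq n^{1/1000}$, and put
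\[
s=t^D,\qquad F=\F_s,\qquad \varepsilon=t^{-1/3}.
\]
Then $F$ has characteristic $2$ and contains $\F_t$. Also $s=\Theta(n^{1/1000})$ and $s^{D-1}\geq n^{300}$. Since $3000D<10^9$, we have $\varepsilon=o(n^{-\delta})$.

Choose ten disjoint subsets $E_1^\pm,\dots,E_5^\pm$ of $F$, each of size $\lceil\varepsilon s\rceil$, and let $\Sigma$ be the rest of $F$. Let $p$ be the least prime with $|\Sigma|(s-1)p^m\geq n$. By~\cite{BHP01} there is a prime between $y$ and $y+O(y^{0.525})$ for all large $y$. Hence $p=\Theta(s^{1.996})$, and
\begin{equation}\label{eq:p}
s\leq p\leq s^2,\qquad s^2p^m=(1+O(\varepsilon))n.
\end{equation}
Fix an injection $\sigma\mapsto\bar\sigma$ from $F$ to $\F_p$.

Declare $\lceil\ln^2n\rceil$ colours inner. Distribute the outer colours as evenly as possible among the pairs $(\sigma,\tau)\in\Sigma\times(F\setminus\{0\})$. Each pair receives between $p^m/2$ and $p^m$ colours. We can therefore list its colours as $c(\sigma,\tau,\bz)$ for $\bz\in\F_p^m$, each colour occurring once or twice. For $a=c(\sigma,\tau,\bz)$ and $i=(i_1,i_2)\in F^2$, define an $F$-affine function on $F$ by
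\[
h_{a,i}(\xi)=\sigma(\xi+i_1)+i_2+\tau.
\]

\subsection*{States}
The parts will be sets $V_i$ indexed by $i\in F^2$.

\begin{lemma}\label{lem:states}
Let $c_1=(8|\Gamma|^2)^{-2}$. States can be assigned to the parts so that the following hold.
\begin{enumerate}
\item If $a$ is outer and $k_2=h_{a,i}(k_1)$, then $V_i$ and $V_k$ have opposite states for $a$.
\item For each profile, at least $c_1s^2$ parts have it.
\item Each part is on side $1$ for at least a quarter of the inner colours.
\end{enumerate}
\end{lemma}

\begin{proof}
Each outer colour $a$ belongs to a pair $(\sigma_a,\tau_a)$. For inner $a$ put $(\sigma_a,\tau_a)=(0,1)$. Independently for each colour, choose a uniformly random map $\omega_a\colon F\to\Gamma$, subject to $\omega_a(\zeta)$ and $\omega_a(\zeta+\tau_a)$ being opposite for all $\zeta$. Give $V_i$ the state $\omega_a(i_2+\sigma_ai_1)$ for $a$. Then (1) holds. By Chernoff's inequality, (3) holds with probability $1-o(1)$.

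For (2) it suffices to treat profiles with $a\neq b$. Let
\[
J=\{\zeta\in F:\omega_a(\zeta)=\gamma,\ \omega_b(\zeta)=\gamma'\}.
\]
The additive group generated by $\tau_a$ and $\tau_b$ has at least $s/4$ cosets. Representatives of these lie in $J$ independently, each with probability $|\Gamma|^{-2}$. So with probability $1-n^2\exp(-\Omega(s))$ we have $|J|\geq s/(8|\Gamma|^2)$ for all such profiles. The number of $i$ with both $i_2+\sigma_ai_1$ and $i_2+\sigma_bi_1$ in $J$ is $s|J|$ if $\sigma_a=\sigma_b$, and $|J|^2$ otherwise.
\end{proof}

Fix such states. If $i\neq k$, then $\tau=i_2+k_2+\sigma(i_1+k_1)$ is nonzero for all but at most one $\sigma\in\Sigma$. By~(1), the colours belonging to these pairs $(\sigma,\tau)$ have opposite states on $V_i$ and $V_k$. Thus (F2) holds. Choose one such colour $d(i,k)=d(k,i)$ as a default.

\subsection*{Vertices and edges}
A \emph{site} is a tuple $o=(i,\bx,\by,\nu)$ with $i\in F^2$, $\bx,\by\in\F_p^m$ and $\nu\in\{1,\dots,n^{298}\}$. It is \emph{primary} if $\nu=1$. A \emph{point at} $o$ is a triple $u=(o,u_1,u_2)$ with $u_1,u_2\in F$. We call $i$ its \emph{index}, and write $\bx_u,\by_u$ for $\bx,\by$.

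Only points with $u_2\neq0$ will be vertices. There are $s^3(s-1)p^{2m}$ of them at primary sites. By the choice of $p$ and~\eqref{eq:p}, this number lies between $n^2$ and $n^2+n^{2-\delta}$. So we can choose a set $V$ of exactly $N$ points with $u_2\neq0$, including all those at primary sites. Let $V_i$ consist of the vertices of index $i$.

There are at most $n^{300}\leq s^{D-1}$ sites, and the $\F_t$-linear maps $F\to F$ form an $F$-vector space of dimension $D$. Assign to the sites nonzero $\F_t$-linear maps $g_o\colon F\to F$, no two of which are proportional over $F$. Write $g_u=g_o$ for a point $u$ at $o$. For a vertex $u$ put
\[
f_u(\xi)=\frac{u_1+g_u(\xi)}{u_2}.
\]
The linear part of $f_u$ determines $o$ and $u_2$, and the constant term then determines $u_1$. So distinct vertices have distinct $\F_t$-affine maps, and hence
\begin{equation}\label{eq:agree}
|\{\xi\in F:f_u(\xi)=f_v(\xi)\}|\leq s/t\qquad\text{for }u\neq v.
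\end{equation}
For points $u,w$ with indices $i,k$, define the symmetric function
\[
\beta(u,w)=w_2\bigl(u_1+g_u(k_1)\bigr)+u_2\bigl(w_1+g_w(i_1)\bigr).
\]

Order the parts linearly. An edge $uw$ between different parts has \emph{class} $0$ if $\beta(u,w)\in\Sigma$, and class $e\in\{1,\dots,5\}$ if $\beta(u,w)\in E_e^+\cup E_e^-$. In the latter case direct it from the later part to the earlier for $E_e^+$, and the other way for $E_e^-$. Write $w\to_eu$ if its tail is $w$. The edges of classes $1$ and $2$ are the free edges of the frame. All other edges will be fixed.

\begin{lemma}\label{lem:rich}
Let $u\in V_i$ and $v\in V_j$ be distinct, and let $e,e'\in\{1,\dots,5\}$.
\begin{enumerate}
\item Let $o$ be a primary site whose index $k$ satisfies $k\notin\{i,j\}$ and $f_u(k_1)\neq f_v(k_1)$. Then $w\mapsto(\beta(u,w),\beta(v,w))$ is a bijection from the points at $o$ to $F^2$. At least $\varepsilon^2s^2/2$ vertices $w$ at $o$ satisfy $w\to_eu$ and $w\to_{e'}v$.
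\item For each profile, at least $W=\frac14c_1\varepsilon^2s^4p^{2m}$ vertices $w$ with that profile satisfy $w\to_eu$ and $w\to_{e'}v$. In particular \textup{(F4)} holds.
\end{enumerate}
\end{lemma}

\begin{proof}
For a point $w$ at $o$ we have
\begin{align*}
\beta(u,w)&=u_2\bigl(w_1+w_2f_u(k_1)+g_o(i_1)\bigr),\\
\beta(v,w)&=v_2\bigl(w_1+w_2f_v(k_1)+g_o(j_1)\bigr).
\end{align*}
This is an invertible affine function of $(w_1,w_2)$. At least $\varepsilon^2s^2$ points give the required classes and directions, and at most $s=o(\varepsilon^2s^2)$ of them have $w_2=0$. This proves~(1).

By~\eqref{eq:agree}, at most $2+s^2/t$ indices $k$ violate the hypothesis of~(1). So at least $c_1s^2/2$ parts with the given profile satisfy it. Each contains $p^{2m}$ primary sites, and~(2) follows.
\end{proof}

\subsection*{Colouring the fixed edges}
Give the vertices distinct binary words of length $\lceil300\log_2n\rceil$. In each part, attach to the positions distinct inner colours for which that part is on side $1$. Lemma~\ref{lem:states}(3) provides enough of them. Colour the edges within the part by first difference.

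For the remaining edges, each vertex $w$ chooses the following, all choices being uniform and independent:
\begin{itemize}
\item a point $w^*=(o,w_1^*,0)$ at the site $o$ of $w$;
\item a line $\Lambda_w$ of $F$, regarded as an affine space over $\F_t$;
\item an $F$-affine function $h_w\colon F\to F$;
\item one of the $2s-1$ pairs $(\alpha_w,\eta_w)\in F^2$ with $\alpha_w\eta_w=0$;
\item two vectors $\bz_{w,3},\bz_{w,4}\in\F_p^m$.
\end{itemize}

Let $u\in V_i$ and $w\in V_k$ with $i\neq k$. For $\sigma\in F$ define
\[
\kappa(u,w,\sigma)=c\bigl(\sigma,\ i_2+k_2+\sigma(i_1+k_1),\ \by_u+\by_w+\bar\sigma(\bx_u+\bx_w)\bigr)
\]
if $\sigma\in\Sigma$ and the second argument is nonzero, and $\kappa(u,w,\sigma)=d(i,k)$ otherwise. This is symmetric in $u$ and $w$. An edge $uw$ of class $0$ gets colour $\kappa(u,w,\beta(u,w))$. An edge $w\to_5u$ gets colour $\kappa(u,w,\beta(u,w^*))$.

For classes $3$ and $4$, the tail $w\in V_k$ uses a table $\chi_w(e,i,\theta)$, where $e\in\{3,4\}$, $i\neq k$, and $\theta\colon F\to F$ is $F$-affine. Put
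\[
h=\begin{cases}\alpha_w\theta+h_w&\text{if }e=3,\\ \alpha_w\theta+h_w+\eta_w&\text{if }e=4,\end{cases}
\]
and let $\sigma$ be the slope of $h$. The entry $\chi_w(e,i,\theta)$ is $c(\sigma,h(i_1)+i_2,\bz_{w,e})$ if this colour is defined and has opposite states on $V_i$ and $V_k$. Otherwise it is $d(i,k)$.

On the line $\Lambda_w=\xi_0+\F_t\xi_1$, the map $f_u$ agrees with a unique $F$-affine function, namely
\[
f_u^w(\xi)=f_u(\xi_0)+(\xi-\xi_0)\frac{f_u(\xi_0+\xi_1)-f_u(\xi_0)}{\xi_1}.
\]
An edge $w\to_eu$ with $e\in\{3,4\}$ gets colour $\chi_w(e,i,f_u^w)$.

Whatever the random choices, every fixed edge between parts has an outer colour for which its ends have opposite states. So the fixed edges of an outer colour form a bipartite graph. Together with Observation~\ref{obs:words}, this gives (F1).

\begin{lemma}\label{lem:outer}
The choices can be made so that every demand whose two colours are distinct and outer has a witness joined to both its vertices by fixed edges.
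\end{lemma}

\begin{proof}
Fix such a demand $(u,v,a,b)$, with $u\in V_i$, $v\in V_j$, $a=c(\sigma,\tau,\bz)$ and $b=c(\sigma',\tau',\bz')$. There are at most $n^{602}$ demands, and $\varepsilon^2t=t^{1/3}$ is at least a fixed positive power of $n$. So it suffices to bound the probability of failure by $\exp(-\Omega(\varepsilon^2t))$.

If $\sigma\neq\sigma'$, the graphs of $h_{a,i}$ and $h_{b,j}$ meet at a unique $k\in F^2$. Since $\tau,\tau'\neq0$, we have $k\notin\{i,j\}$.

\emph{Case 1: $\sigma\neq\sigma'$ and $f_u(k_1)\neq f_v(k_1)$.} As $\bar\sigma\neq\bar\sigma'$, the equations
\[
\by_u+\by+\bar\sigma(\bx_u+\bx)=\bz,\qquad \by_v+\by+\bar\sigma'(\bx_v+\bx)=\bz'
\]
have a solution $(\bx,\by)$. Every vertex $w$ at the site $o=(k,\bx,\by,1)$ has $\kappa(u,w,\sigma)=a$ and $\kappa(v,w,\sigma')=b$. By Lemma~\ref{lem:rich}(1) there is a point $w'$ at $o$ with $\beta(u,w')=\sigma$ and $\beta(v,w')=\sigma'$.

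If $w_2'\neq0$, then $w'$ is a vertex, and it is a witness by edges of class $0$. If $w_2'=0$, then any vertex $w$ at $o$ with $w\to_5u$, $w\to_5v$ and $w^*=w'$ is a witness. At least $\varepsilon^2s^2/2$ vertices satisfy the first two conditions, and each satisfies the third with probability $1/s$. So we fail with probability at most $\exp(-\varepsilon^2s/2)$.

For the other two cases, Lemma~\ref{lem:rich}(2) gives at least $W$ vertices $w$ such that $w\to_3u$, $w\to_4v$, the state $\phi_a(w)$ is opposite to $\phi_a(u)$, and $\phi_b(w)$ is opposite to $\phi_b(v)$. This set of vertices does not depend on the random choices. Such a $w$ is a witness provided that
\begin{equation}\label{eq:hit}
\alpha_wf_u^w+h_w=h_{a,i},\quad \alpha_wf_v^w+h_w+\eta_w=h_{b,j},\quad \bz_{w,3}=\bz,\quad \bz_{w,4}=\bz'.
\end{equation}
Each possible value of $(h_w,\alpha_w,\eta_w,\bz_{w,3},\bz_{w,4})$ has probability at least $1/(2s^3p^{2m})$. We show that, with probability at least $t/(2s)$ over $\Lambda_w$, some value satisfies~\eqref{eq:hit}.

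\emph{Case 2: $\sigma=\sigma'$.} Here $h_{a,i}+h_{b,j}$ is a constant. Whatever $\Lambda_w$ is, take $\eta_w$ to be that constant, $\alpha_w=0$ and $h_w=h_{a,i}$.

\emph{Case 3: $\sigma\neq\sigma'$ and $f_u(k_1)=f_v(k_1)$.} The line $\Lambda_w$ passes through $k_1$ with probability $t/s$. The lines through $k_1$ partition $F\setminus\{k_1\}$, so by~\eqref{eq:agree} the maps $f_u$ and $f_v$ agree identically on at most half of them. Suppose that $\Lambda_w$ is one of the others. Then $f_u^w+f_v^w$ and $h_{a,i}+h_{b,j}$ are both nonzero $F$-affine functions vanishing at $k_1$. Hence we can take $\alpha_w$ with $\alpha_w(f_u^w+f_v^w)=h_{a,i}+h_{b,j}$, together with $\eta_w=0$ and $h_w=h_{a,i}+\alpha_wf_u^w$.

In both cases \eqref{eq:hit} has probability at least $t/(4s^4p^{2m})$, independently for different $w$. So we fail with probability at most $\exp(-c_1\varepsilon^2t/16)$.
\end{proof}

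Fix choices as in Lemma~\ref{lem:outer}. It remains to supply the cells.

\begin{lemma}\label{lem:cells}
There is a family $\mathcal S$ of at most $s^{27}$ sets for which \textup{(F3)} holds.
\end{lemma}

\begin{proof}
The \emph{label} of $u\in V_i$ is $(i,u_1,u_2,u_1^*,\Lambda_u)$. There are at most $s^7$ labels. The \emph{attributes} of $u$ are the following:
\begin{itemize}
\item the values $g_u(\xi)$, for $\xi\in F$;
\item the pairs $((\bx_u)_\mu,(\by_u)_\mu)$, for $\mu\leq m$;
\item the letters of its word;
\item the binary digits of the entries of $\chi_u$.
\end{itemize}
There are $O(s^4\ln n)=o(s^5)$ ways to choose an attribute and a value for it. Let $\mathcal S$ consist of the sets obtained by prescribing the label and at most four attributes. Then $|\mathcal S|\leq s^{27}$.

Consider a demand $(u,v,a,b)$ with $u\in V_i$ and $v\in V_j$. Whatever we prescribe in $A$ is given its value at $u$, and whatever we prescribe in $B$ its value at $v$. In $A$ prescribe the label and, if $a$ is attached to a position in $V_i$, the letter in that position. Do likewise for $B$ and $b$. This gives the first sentence of (F3).

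Now let $a=b$. We may assume that $uv$ is not a fixed edge of colour $a$. If $i=j$, prescribe in both sets the letter at the first position where the words of $u$ and $v$ differ. Then (F3)(i) follows from Observation~\ref{obs:words}.

If $i\neq j$, prescribe $g_u(j_1)$ in $A$ and $g_v(i_1)$ in $B$. The three quantities $\beta(u',v')$, $\beta((u')^*,v')$ and $\beta(u',(v')^*)$ are now constant for $(u',v')\in A\times B$. So all edges between $A$ and $B$ have the same class and direction. As there is only one anchor, this gives (F3)(ii). We have two attributes to spare in each set for (F3)(i).

In classes $0$ and $5$, the colour of $u'v'$ is $\kappa(u',v',\sigma)$ for a constant $\sigma$. Either it is $d(i,j)$ throughout, and we are done, or it is $c(\sigma,\tau,\bz(u',v'))$ with $\tau$ constant and
\[
\bz(u',v')=\by_{u'}+\by_{v'}+\bar\sigma(\bx_{u'}+\bx_{v'}).
\]
At most two vectors $\bz$ have $c(\sigma,\tau,\bz)=a$. For each of them choose a coordinate $\mu$ in which it differs from $\bz(u,v)$, and prescribe the $\mu$-th pair of coordinates in both $A$ and $B$. Then no edge between $A$ and $B$ has colour $a$.

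In classes $3$ and $4$, we may assume by symmetry that $u\to_ev$. All members of $A$ have the line $\Lambda_u$. Prescribe in $B$ the values of $g_v$ at two points of this line. Then $f_{v'}^{u'}$ is the same function $\theta$ for all $(u',v')\in A\times B$. Finally, prescribe in $A$ a digit in which $\chi_u(e,j,\theta)$ differs from $a$. Again no edge between $A$ and $B$ has colour $a$.
\end{proof}

\begin{theorem}\label{thm:small}
For all large $n$, there is a Ramsey $n$-colouring on $N$ vertices whenever $n^2+n^{2-\delta}\leq N\leq n^{300}$.
\end{theorem}

\begin{proof}
We have built a $(K,W)$-frame with $K=s^{27}$ and $W=\Omega(\varepsilon^2n^2)$, so that $W\geq n^{1.9}$. Let $P$ consist of the pairs $(a,b)$ in which $a=b$ or one of the colours is inner. Then $|P|=O(n\ln^2n)$ and $K^{32}=s^{864}$, so
\[
2|P|K^{32}\ln(Nn)=O(n^{1.864}\ln^3n)=o(W).
\]
Theorem~\ref{thm:completion} gives a triangle-free colouring that deals with the demands having $(a,b)\in P$. All other demands have witnesses by Lemma~\ref{lem:outer}.
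\end{proof}

\section{Algebras $\Ram$: large representations}\label{sec:large}

The structure of the largest triangle-free colourings is unknown, so to approach $R_n$ we must be able to start from an arbitrary one. Its vertices will serve as the anchors. Put
\[
L=\lceil300\log_2n\rceil,\qquad c_0=100|\Gamma|+500,\qquad n'=n-\lceil c_0\ln n\rceil.
\]
Let $X$ be a nonempty set with a triangle-free $n'$-colouring, and let
\[
n^{300}|X|\leq N\leq2n^{300}|X|.
\]
Since $|X|<R_n$, we have $\ln N=O(n\ln n)$.

\begin{lemma}\label{lem:relations}
There is a family $\mathcal R$ of $O(n)$ relations on $X$, closed under converse and containing equality, inequality and $X\times X$, with the following properties. Write $\rho(x)=\{y:(x,y)\in\rho\}$, let $y,y'\in X$, and let $\alpha,\alpha'$ be among the $n'$ colours.
\begin{enumerate}
\item There are $x\in X$ and $\rho,\rho'\in\mathcal R$ such that $y\in\rho(x)$, $y'\in\rho'(x)$, the set $\rho(x)$ spans no edge of colour $\alpha$, and $\rho'(x)$ spans none of colour $\alpha'$.
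\item If $yy'$ is not an edge of colour $\alpha$, there are $x\in X$ and $\rho,\rho'\in\mathcal R$ such that $y\in\rho(x)$, $y'\in\rho'(x)$, and $\rho(x)\cup\rho'(x)$ spans no edge of colour $\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G_\alpha$ be the graph of colour $\alpha$, and let $q=\lceil\sqrt{|X|}\,\rceil$. By a standard argument, $G_\alpha$ has a partition into $2q$ independent sets, some possibly empty. Indeed, neighbourhoods are independent. We can remove a neighbourhood of size at least $q$ from the remaining graph at most $q$ times, and what is left has maximum degree below $q$. Number these sets from $1$ to $2q$.

As $(2q)^2\leq16|X|$, there are maps $\psi_1,\dots,\psi_{16}\colon X\to\{1,\dots,2q\}^2$ whose images cover all pairs. For each $\alpha$, each $l\leq16$ and each $h\leq2$, include in $\mathcal R$ the relation $\rho$ for which $\rho(x)$ is the independent set of $G_\alpha$ numbered by the $h$-th coordinate of $\psi_l(x)$. This gives~(1).

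For~(2), extend $G_\alpha$ to a maximal triangle-free graph $H_\alpha$ on $X$. Include the adjacency relations of $H_\alpha$ and $H_\alpha\setminus G_\alpha$. If $y=y'$, take $x=y$ and use equality twice. If $yy'$ is an edge of $H_\alpha$, take $x=y$, with $\rho$ equality and $\rho'=H_\alpha\setminus G_\alpha$. Otherwise, by maximality, $y$ and $y'$ have a common neighbour $x$ in $H_\alpha$, and we take $\rho=\rho'=H_\alpha$. Finally add the three relations named in the statement, and all converses.
\end{proof}

\begin{lemma}\label{lem:largeframe}
There is an $(n^9,n^{295})$-frame on $N$ vertices whose fixed edges contain a copy of the colouring of $X$, up to renaming colours.
\end{lemma}

\begin{proof}
Declare $\lceil100|\Gamma|\ln n\rceil$ colours outer. This leaves at least $n'+L+2$ inner colours. Create $n^2$ parts for each profile, so that there are $M=\Theta(n^4)$ parts in all. Distribute the $N$ vertices as evenly as possible among the pairs consisting of a part and an anchor in $X$. Each pair receives between $n^{295}$ and $n^{300}$ vertices, and we give these distinct binary words of length $L$.

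Consider a part created for the profile $(a,b,\gamma,\gamma')$. Attach distinct inner colours, other than $a$ and $b$, to the $n'$ colours of $X$ and the $L$ positions. Two vertices of the part with different anchors are joined according to the colour between their anchors. Two with the same anchor are joined according to the first difference of their words. These are the only fixed edges. They form no monochromatic triangle, and every part contains a copy of $X$.

Give this part the state $\gamma$ for $a$ and the state $\gamma'$ for $b$. Give it a state on side $1$ for every other inner colour, and an independent uniformly random state for every other outer colour. Then (F1) holds. By Chernoff's inequality, (F2) fails for a given pair of parts with probability $O(n^{-12})$. There are $O(n^8)$ pairs, so we can fix states satisfying (F2).

Choose a uniformly random tournament on the parts. For each part $V_k$ and vertex $u$, choose $e_k(u)\in\{1,2\}$ uniformly and independently. If $V_k$ beats the part of $u$, put $w\to_{e_k(u)}u$ for all $w\in V_k$.

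Given distinct $u,v$ and a profile, at least $n^2-2$ parts created for that profile contain neither vertex. Each of them, independently and with probability at least $1/16$, has $w\to_1u$ and $w\to_2v$ for all its vertices $w$. There are only $\exp(O(n\ln n))$ choices of $u$, $v$ and the profile. So we can fix an outcome satisfying (F4) with $W=n^{295}$.

Take $\mathcal R$ from Lemma~\ref{lem:relations}. Let $\mathcal S$ consist of the sets obtained by prescribing a part, at most one of the values $e_k$, and at most two letters. Then $|\mathcal S|=O(M^2L^2)$, so both families have at most $n^9$ members. It remains to check (F3) for a demand $(u,v,a,b)$ with $u\in V_i$ and $v\in V_j$. As before, values prescribed in $A$ and $B$ are those of $u$ and $v$.

Apply Lemma~\ref{lem:relations}(1) to $\pi(u)$ and $\pi(v)$. Here $\alpha$ is the colour of $X$ to which $a$ is attached in $V_i$, and $\alpha'$ the one to which $b$ is attached in $V_j$; either is chosen arbitrarily if there is none. If $a$ or $b$ is attached to a position instead, prescribe that letter in the corresponding cell. This gives the first sentence of (F3). Now let $a=b$.

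For (F3)(ii), suppose that $u\to_ev$. If $a$ is inner and $u$ is on side $1$ for $a$, keep the cells just found and also prescribe $e_i$ in $B$. Otherwise $a$ is not used within $V_i$. In that case take $x=\pi(v)$ and $A=V_i$. Obtain $B$ from $V_j$ by prescribing the anchor $x$, the value of $e_i$, and the letter to whose position $a$ is attached in $V_j$, if there is one.

For (F3)(i), suppose that $i=j$ and that $uv$ does not have colour $a$. If $a$ is attached to nothing in $V_i$, take $A=B=V_i$. If it is attached to a colour of $X$, use the anchor and relations from Lemma~\ref{lem:relations}(2), with $S=V_i$.

Finally, let $a$ be attached to a position $\mu$. Take $x=\pi(u)$, require anchor $x$ in $A$, and prescribe the letter at $\mu$ in both cells. If $\pi(v)\neq x$, require an anchor different from $x$ in $B$. If $\pi(v)=x$, require anchor $x$ in $B$, prescribe in both cells the letter where $u$ and $v$ first differ, and apply Observation~\ref{obs:words}.
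\end{proof}

\begin{theorem}\label{thm:embed}
Let $n$ be large. Up to renaming colours, every triangle-free colouring of a nonempty set $X$ with at most $n-\lceil c_0\ln n\rceil$ colours extends to a Ramsey $n$-colouring on $N$ vertices, for every $N$ with $n^{300}|X|\leq N\leq2n^{300}|X|$.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:completion} with $P=C^2$ to the frame of Lemma~\ref{lem:largeframe}. Its hypothesis holds because $2n^2(n^9)^{32}\ln(Nn)=O(n^{291}\ln n)=o(n^{295})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:small} covers $N\leq n^{300}$. If $n^{300}<N\leq R_{n'}$, then $1\leq\lfloor N/n^{300}\rfloor<R_{n'}$. So there is a triangle-free $n'$-colouring on $\lfloor N/n^{300}\rfloor$ vertices, and Theorem~\ref{thm:embed} applies to it.
\end{proof}

\section{Algebras $\Full$}

Jipsen, Maddux and Tuza~\cite{JMT95} represented these algebras on at most $(2+o(1))n^2$ points. At least $n^2+2$ points are needed, since each edge requires $n^2$ different witnesses. The frame of Section~\ref{sec:small} removes the factor of $2$.

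\begin{theorem}\label{thm:full}
For all large $n$, the spectrum of $\Full$ contains every integer $N\geq n^2+n^{2-\delta}$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:translate} we need a colouring in which all demands have witnesses. If $N>n^{300}$, a uniformly random colouring fails with probability at most $N^2n^2\exp(-(N-2)/n^2)<1$.

Otherwise take the frame and the set $P$ from the proof of Theorem~\ref{thm:small}. Let each vertex $w$ independently choose a uniformly random $(a_1,a_2)\in P$, and give colour $a_e$ to all edges $w\to_eu$ for $e=1,2$. By (F4), a demand with its pair of colours in $P$ lacks a witness with probability at most $\exp(-W/|P|)\leq\exp(-\sqrt n)$. So some outcome gives witnesses to all of these at most $n^{602}$ demands. Lemma~\ref{lem:outer} covers the rest.
\end{proof}

\section{Summary}

Theorems~\ref{thm:main} and~\ref{thm:full} and Lemma~\ref{lem:lower} give the following bounds on the finite members $N$ of the two spectra, for all sufficiently large $n$.

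\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{c|c|c}
\hline
algebra & necessary & sufficient\\
\hline\hline
$\Ram$ & $n^2+n-1\leq N<R_n$ & $n^2+n^{2-\delta}\leq N\leq R_{n-\lceil c_0\ln n\rceil}$\\
\hline
$\Full$ & $n^2+2\leq N$ & $n^2+n^{2-\delta}\leq N$\\
\hline
\end{tabular}
\end{center}

\medskip
In particular, both algebras have smallest strong representations on $(1+o(1))n^2$ points, and the largest square representation of $\Ram$ has $R_n^{1-o(1)}$ points. We have not optimised the constants. The threshold for $n$ in our proofs is far beyond the range $n\leq2000$ reached by computation, and we make no claim about the values in between. The second-order term in the least element of the spectrum of $\Ram$, which lies between $n-1$ and $O(n^{2-\delta})$, remains to be determined.

\begin{thebibliography}{99}

\bibitem{AJKK} B. Al Juaid, M. Jackson, J. Koussas and T. Kowalski, \emph{Qualitative representations of chromatic algebras}, arXiv:2201.03098 (2022).

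\bibitem{Alm17} J. F. Alm, \emph{401 and beyond: improved bounds and algorithms for the Ramsey algebra search}, J. Integer Seq. \textbf{20} (2017).

\bibitem{AM15} J. F. Alm and J. Manske, \emph{Sum-free cyclic multi-bases and constructions of Ramsey algebras}, Discrete Appl. Math. \textbf{180} (2015), 204--212.

\bibitem{AA20} N. Alon and R. Alweiss, \emph{On the product dimension of clique factors}, European J. Combin. \textbf{86} (2020); arXiv:1905.10483.

\bibitem{AHLNVW} Y. Anbalagan, H. Huang, S. Lovett, S. Norin, A. Vetta and H. Wu, \emph{Large supports are required for well-supported Nash equilibria}, APPROX/RANDOM 2015; arXiv:1504.03602.

\bibitem{AM94} H. Andr\'eka and R. D. Maddux, \emph{Representations for small relation algebras}, Notre Dame J. Formal Logic \textbf{35} (1994), 550--562.

\bibitem{BHP01} R. C. Baker, G. Harman and J. Pintz, \emph{The difference between consecutive primes, II}, Proc. London Math. Soc. \textbf{83} (2001), 532--562.

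\bibitem{Cha05} P. Charbit, \emph{Circuits in graphs and digraphs via embeddings}, doctoral thesis, University of Lyon, 2005.

\bibitem{Com83} S. D. Comer, \emph{Color schemes forbidding monochrome triangles}, Congr. Numer. \textbf{39} (1983), 231--236.

\bibitem{GKV93} L. Gargano, J. K\"orner and U. Vaccaro, \emph{Sperner capacities}, Graphs Combin. \textbf{9} (1993), 31--46.

\bibitem{GG55} R. E. Greenwood and A. M. Gleason, \emph{Combinatorial relations and chromatic graphs}, Canad. J. Math. \textbf{7} (1955), 1--7.

\bibitem{GKPC} C. Gretton, T. Kowalski, R. Pennifold and C. Christopher, \emph{A new method that can generate Ramsey colourings for eight and thirteen colours}, arXiv:2609.26851 (2026).

\bibitem{JMT95} P. Jipsen, R. D. Maddux and Z. Tuza, \emph{Small representations of the relation algebra $\mathcal E_{n+1}(1,2,3)$}, Algebra Universalis \textbf{33} (1995), 136--139.

\bibitem{Kow15} T. Kowalski, \emph{Representability of Ramsey relation algebras}, Algebra Universalis \textbf{74} (2015), 265--275.

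\bibitem{Lyn61} R. C. Lyndon, \emph{Relation algebras and projective geometries}, Michigan Math. J. \textbf{8} (1961), 21--28.

\bibitem{Mad06} R. D. Maddux, \emph{Relation Algebras}, Elsevier, 2006.

\end{thebibliography}

\end{document}
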